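\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\bfn{{\boldsymbol n}}
\def\bfm{{\boldsymbol m}}
\def\bfe{{\boldsymbol e}}
\def\bff{{\boldsymbol f}}
\def\bfu{{\boldsymbol u}}
\def\bfr{{\boldsymbol r}}
\def\eps{\varepsilon}
\def\B{\mathcal B}
\def\Z{\mathcal Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{hyp}{Hypothesis $D(\kappa)$}
\numberwithin{equation}{section}

\begin{document}
\title[The error term in mixed moments]{The error term in mixed moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06; Secondary 11D75, 11L07}
\keywords{Riemann zeta function, mixed moments, $abc$ conjecture, determinant method}

\begin{abstract}
We study the error term in the asymptotic formula for the mean value of $\zeta(1/2+ait)\zeta(1/2-bit)\zeta(1/2-cit)$. Pliego's unconditional estimate is sharpened for all integers $2\leq a<c\leq b$, and for large $a$ the exponent obtained is $1-1/2a-1/2b+O(1/b\sqrt a)$. Any exponent below $1-1/2a-1/2b$ would then give a polynomial lower bound for non-zero differences of $a$-th and $b$-th powers. More generally, for $a\notin\{b,c,b+c\}$ we relate the error term, in both directions, to an inequality of $abc$ type.
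\end{abstract}
\maketitle

\section{Introduction}
The second and fourth moments of the Riemann zeta function were evaluated by Hardy and Littlewood \cite{HL} and by Ingham \cite{Ing}. Much less is known when the factors move along the critical line at different speeds. Pliego \cite{Pl1} began the study of
$$I_{a,b,c}(T)=\int_0^T\zeta(1/2+ait)\zeta(1/2-bit)\zeta(1/2-cit)\,dt,$$
and later considered twisted versions \cite{Pl2} and applications to exponential sums \cite{Pl3}. Throughout this paper $a,b,c$ are fixed natural numbers with
\begin{equation}\label{nonres}c\leq b,\qquad a\notin\{b,\,c,\,b+c\}.\end{equation}
For $\bfn=(n_1,n_2,n_3)\in\mathbb N^3$ we put $P_\bfn=n_1n_2n_3$ and $\Lambda_\bfn=\log(n_2^bn_3^c/n_1^a)$, and we define
$$\sigma_{a,b,c}=\sum_{\Lambda_\bfn=0}P_\bfn^{-1/2},\qquad E_{a,b,c}(T)=I_{a,b,c}(T)-\sigma_{a,b,c}T.$$
The series converges by (\ref{tail}) below. The size of $E_{a,b,c}(T)$ is tied to the following statement.

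\begin{hyp}
For every $\eps>0$ and all $\bfn\in\mathbb N^3$ with $n_1^a\neq n_2^bn_3^c$ one has
$$|n_1^a-n_2^bn_3^c|\gg n_1^aP_\bfn^{-\kappa-\eps},\qquad\text{or equivalently}\qquad|\Lambda_\bfn|\gg P_\bfn^{-\kappa-\eps}.$$
\end{hyp}

Hypothesis $D(1)$ is Conjecture 1 of \cite{Pl1}, where it is deduced from the $abc$ conjecture. Hypothesis $D(ab/(a+b))$ holds trivially, since $0<|\Lambda_\bfn|\leq1$ implies $|\Lambda_\bfn|\gg n_1^{-a}$ and $P_\bfn\gg n_1^{1+a/b}$.

For $2\leq a<c\leq b$ and $(a,b,c)=1$, Pliego \cite[Theorem 1.1]{Pl1} proved that
\begin{equation}\label{old1}E_{a,b,c}(T)\ll T^{1-\frac1{2a}+\frac1{2c}},\end{equation}
with an extra factor $\log T$ when $b=c$, and that under $D(1)$ one has
\begin{equation}\label{old2}E_{a,b,c}(T)\ll T^{\frac12+\frac a{a+c}+\eps}+T^{3/4}\log T.\end{equation}
To state our results we put
$$\eta=\max\Big(\frac{c-a}{2(a+c)},\frac1{16}\Big)\quad\text{if }a<c,\qquad\qquad\eta=\frac1{214}\quad\text{if }a>c.$$

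\begin{thm}\label{thm1}
Let $2\leq a<c\leq b$. Then unconditionally
\begin{equation}\label{new1}E_{a,b,c}(T)\ll T^{1-\frac1{2a}+\frac1{a(2c-1)}+\eps}+T^{1-\eta+\eps},\end{equation}
and if $a\geq9$ then
\begin{equation}\label{new2}E_{a,b,c}(T)\ll T^{1-\frac1{2a}-\frac1{2b}+\frac1{(\sqrt a-1)b}+\eps}.\end{equation}
If $D(1)$ holds then
\begin{equation}\label{new3}E_{a,b,c}(T)\ll T^{\min\left(\frac12+\frac a{a+c},\,\frac{15}{16}\right)+\eps}.\end{equation}
\end{thm}

The estimate (\ref{new1}) is sharper than (\ref{old1}) by a power of $T$ for every triple, and its second term is redundant when $a\geq8$. When $b=c=a+1$, for example, (\ref{new2}) raises the saving in the exponent from $1/(2a(a+1))$ to $(1+o(1))/a$ as $a\to\infty$. The bound (\ref{old2}) becomes unconditional when $c=a+1$, and also when $c=a+2$ and $a\geq9$. Finally, (\ref{new3}) improves on (\ref{old2}) when $c<9a/7$ or $c>3a$, and its exponent is bounded away from $1$.

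Our second theorem covers all triples satisfying (\ref{nonres}), and shows that estimates for the error term and Hypothesis $D(\kappa)$ are close to being equivalent.

\begin{thm}\label{thm2}
Assume (\ref{nonres}). Put $\kappa_0=9$ if $a<c$, and $\kappa_0=750$ otherwise.
\begin{enumerate}
\item[(i)] If $\kappa\geq\kappa_0$ and $D(\kappa)$ holds, then
$$E_{a,b,c}(T)\ll T^{1-\frac1{2\kappa}+\frac1{2\kappa^{3/2}}+\eps}.$$
In particular this is unconditional for $\kappa=\max(\kappa_0,ab/(a+b))$. If $D(1)$ holds then $E_{a,b,c}(T)\ll T^{1-\eta+\eps}$.
\item[(ii)] If $\kappa\geq1/(2\eta)$ and $E_{a,b,c}(T)\ll T^{1-\frac1{2\kappa}+\eps}$ for every $\eps>0$, then $D(\kappa)$ holds.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
Let $a<c\leq b$. Suppose either that $a\geq16$ and $E_{a,b,c}(T)\ll T^\theta$ for some $\theta<1-\frac1{2a}-\frac1{2b}$, or that $a\geq4$, $c\geq a+5$ and (\ref{old2}) holds. Then there is $\rho>0$ such that
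$$|n_1^a-n_2^b|\gg n_1^{\rho}\qquad(n_1,n_2\in\mathbb N,\ n_1^a\neq n_2^b).$$
\end{cor}

For coprime $a,b\geq2$ such an inequality is an open problem of Hall--Pillai type. The known lower bounds are of logarithmic size; see \cite{Spr}, and \cite{Pas} for recent work on squares and cubes. Thus, short of a solution to that problem, the saving in (\ref{new2}) is then best possible up to a factor $1+O(a^{-1/2})$, and the hypothesis in (\ref{old2}) cannot be removed in general. We have not been able to delete the term $1/((\sqrt a-1)b)$ from (\ref{new2}), and we explain in Section \ref{sec6} what this would entail. The triples excluded by (\ref{nonres}) are not treated.

Both theorems rest on an explicit formula with non-negative weights.

\begin{thm}\label{thm3}
Assume (\ref{nonres}) and let $T\geq2$. There are weights $0\leq\omega_T(\bfn)\leq1$, equal to $1$ when $P_\bfn\leq T/8$ and to $0$ when $P_\bfn>8T$, such that uniformly for $0\leq T'\leq T$ one has
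$$E_{a,b,c}(T')=\sum_{\Lambda_\bfn\neq0}\frac{\omega_T(\bfn)}{P_\bfn^{1/2}}\cdot\frac{e^{iT'\Lambda_\bfn}-1}{i\Lambda_\bfn}+O(T^{1-\eta+\eps}).$$
\end{thm}

The proof of (\ref{old1}) allows every pair $(n_2,n_3)$ to produce a very small $\Lambda_\bfn$. We show that few pairs produce new small values. For this we use the determinant method of Bombieri and Pila \cite{BP}, in the form for points near a variety developed by Heath-Brown \cite{HB}. That method normally leaves one with auxiliary curves or surfaces, and here these may contain many points. We avoid them by letting the rows of the determinant include derivatives along the level sets of $n_2^bn_3^c/n_1^a$. This follows the pattern of Laurent's interpolation determinants \cite{Lau}, and the non-vanishing comes from an elementary instance of the zero estimates on group varieties (see \cite{Phi}). Large triples are handled by an estimate of Robert and Sargos \cite{RS}.

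Section \ref{sec2} contains the exponential sum estimates, and Theorem \ref{thm3} is proved in Section \ref{sec3}. The determinant argument occupies Section \ref{sec4}. We derive the upper bounds in Section \ref{sec5} and the converse in Section \ref{sec6}.

Implicit constants may depend on $a,b,c$ and $\eps$, and the small number $\eps>0$ may change from line to line. We write $e(u)=e^{2\pi iu}$ and $\psi(u)=u-\lfloor u\rfloor-1/2$.

\section{Preliminary estimates}\label{sec2}
Put $(a_1,a_2,a_3)=(-a,b,c)$, so that $\Lambda_\bfn=\sum a_j\log n_j$. By (\ref{nonres}), no non-empty subsum of $a_1+a_2+a_3$ vanishes. A \emph{box} is a set $\B=\prod_j[N_j/2,2N_j]$ with $N_j\in\{1,2,4,\ldots\}$. We write $P=N_1N_2N_3$, and denote by $X\geq Y\geq Z$ the numbers $N_j$ in decreasing order. The box is \emph{admissible} if $|\Lambda_\bfn|\leq1$ at some real point of it, in which case $\Lambda_\bfn\ll1$ throughout. If $a<c$, the relation $N_1\asymp N_2^{b/a}N_3^{c/a}$ shows that an admissible box satisfies
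\begin{equation}\label{shape}X\asymp N_1,\qquad X^{a/b}\ll YZ\ll X^{a/c}.\end{equation}

Fix an admissible box. For a permutation $(j,k,l)$ of $(1,2,3)$ put
$$\alpha=-a_k/a_j,\qquad\beta=-a_l/a_j,\qquad U=n_k^\alpha n_l^\beta.$$
Then $\alpha\neq0,1$, $\beta\neq0$, $U\asymp N_j$ and $\Lambda_\bfn=a_j\log(n_j/U)$. A \emph{weight} will mean a smooth function $g$ supported in a fixed compact subset of $(0,\infty)^2$, with derivatives of each order $O(1)$. Define
$$\Psi_j=\sup\Big|\sum_{n_k,n_l}g\Big(\frac{n_k}{N_k},\frac{n_l}{N_l}\Big)\psi(\xi U)\Big|,\qquad\Psi=\min_j\Psi_j,$$
the supremum being over weights $g$ and real $\xi\asymp1$. We shall use the following result \cite[Theorem 3]{RS}.

\begin{lem}[Robert--Sargos]\label{lemRS}
Let $\alpha,\beta,\gamma$ be fixed real numbers with $\alpha(\alpha-1)\beta\gamma\neq0$. For $H,M,N\in\mathbb N$ and $F>0$ one has
\begin{multline*}\sum_{H<h\leq2H}\sum_{N<n\leq2N}\max_J\Big|\sum_{m\in J}e\Big(F\frac{m^\alpha n^\beta h^\gamma}{M^\alpha N^\beta H^\gamma}\Big)\Big|\\
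\ll(HMN)^{1+\eps}\Big(\Big(\frac F{HNM^2}\Big)^{1/4}+\frac1{M^{1/2}}+\frac1F\Big),\end{multline*}
where $J$ runs over the subintervals of $(M,2M]$.
\end{lem}

In applications, the terms with $h=1$ or $n=1$ are covered by doubling that variable and rescaling $F$.

\begin{lem}\label{lemPsi}
For every admissible box, $\Psi\ll P^{1/2+\eps}\min\big((Z/X)^{1/4},P^{-\eta}\big)$.
\end{lem}
\begin{proof}
Fix $\xi$, and let $S_h$ be the supremum over weights of $|\sum g(n_k/N_k,n_l/N_l)e(h\xi U)|$. We apply Vaaler's approximation to $\psi$ (see \cite[Theorem A.6]{GK}), majorising $|g|$ by a weight in the error term. For any $K\geq1$, this bounds the sum defining $\Psi_j$ by
\begin{equation}\label{vaaler}\ll N_kN_l/K+\sum_{h\leq K}S_h/h.\end{equation}
First take $(N_j,N_k,N_l)=(X,Y,Z)$ and $K=Y$. Remove $g$ by partial summation in $n_k$, and apply Lemma \ref{lemRS} with $F\asymp HX$ in dyadic ranges. We obtain
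$$\Psi\ll Z+P^\eps YZ\Big(\Big(\frac X{ZY^2}\Big)^{1/4}+\frac1{Y^{1/2}}+\frac1X\Big)\ll P^\eps X^{1/4}Y^{1/2}Z^{3/4}=P^{1/2+\eps}(Z/X)^{1/4}.$$

If $a<c$ then (\ref{shape}) gives $P(Z/X)^4\leq(YZ/X)^3\ll1$, whence $\Psi\ll P^{1/2-1/16+\eps}$. Trivially we also have $\Psi\ll YZ\ll P^{a/(a+c)}$. This proves the lemma when $a<c$.

Now let $a>c$. We may suppose that $X/Z\leq P^{2/107}$, since otherwise the first bound suffices. Then $P^{103/321}\leq Z\leq X\leq P^{37/107}$. We use van der Corput's method in two variables, as in the classical lattice point problems (see \cite{Kra}). Choose the permutation so that $a_j+a_k$ has the sign of $a_1+a_2+a_3$ and $N_j\geq N_k$. Then
$$\gamma=\frac\beta{1-\alpha}=1-\frac{a_1+a_2+a_3}{a_j+a_k}$$
is non-zero and less than $1$.

Put $F=hN_j$ and apply Poisson summation in $n_k$. There are $O(F/N_k)$ frequencies $r$ with $r/\alpha\asymp F/N_k$, and the others contribute $O(1)$ in total, on integrating by parts twice. By stationary phase, each of the former contributes
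$$N_kF^{-1/2}g_r(n_l/N_l)\,e(C_rn_l^\gamma)+O(N_kF^{-3/2}),$$
where $g_r$ is smooth, supported where $n_l\asymp N_l$, and has size and derivative $O(1)$, and where
$$C_r=(1-\alpha)(h\xi)^{1/(1-\alpha)}(r/\alpha)^{\alpha/(\alpha-1)},\qquad|C_r|N_l^\gamma\asymp F.$$
As $\gamma<1$, the exponent pair $(2/7,4/7)$ applies to the sum over $n_l$ (see \cite[Chapter 3]{GK}). Hence
$$S_h\ll F^{1/2}\big((F/N_l)^{2/7}N_l^{4/7}+N_l/F\big)+N_l\ll(hN_j)^{11/14}N_l^{2/7}+N_l.$$
Taking $K=(N_k^{14}N_l^{10}N_j^{-11})^{1/25}\geq1$ in (\ref{vaaler}) gives
$$\Psi\ll P^{11/25}N_l^{4/25}+P^\eps N_l\ll P^{53/107}=P^{1/2-1/214}.\qedhere$$
\end{proof}

\begin{lem}\label{lemcount}
For $V\geq1$, the number of $\bfn\in\B\cap\mathbb N^3$ with $|\Lambda_\bfn|\leq1/V$ is
$$\ll P^{1/2+\eps}\min\big((Z/X)^{1/4},P^{-\eta}\big)+P/V.$$
\end{lem}
\begin{proof}
We may assume that $\B$ is admissible, and we choose $j$ with $\Psi_j=\Psi$. Given $n_k$ and $n_l$, the integer $n_j$ lies in $(Ue^{-2/V},Ue^{2/V}]$. This interval contains $\psi(Ue^{-2/V})-\psi(Ue^{2/V})+O(N_j/V)$ integers. Sum this against a non-negative weight equal to $1$ on $[1/2,2]^2$, and use Lemma \ref{lemPsi}.
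\end{proof}

Letting $V\to\infty$ and summing over boxes, we deduce that
\begin{equation}\label{tail}\sum_{\Lambda_\bfn=0,\ P_\bfn>T/8}P_\bfn^{-1/2}\ll T^{-\eta+\eps}.\end{equation}
The next lemma allows us to count values of $\Lambda_\bfn$ without multiplicity.

\begin{lem}\label{lemfibre}
If $P_\bfn\leq P_\bfm$ for all $\bfm$ with $\Lambda_\bfm=\Lambda_\bfn$, then $\sum_{\Lambda_\bfm=\Lambda_\bfn}P_\bfm^{-1/2}\ll P_\bfn^{-1/2+\eps}$.
\end{lem}
\begin{proof}
The equation $\Lambda_\bfm=\Lambda_\bfn$ imposes a separate condition on the exponents of each prime $p$ in $m_1,m_2,m_3$, so the sum is an Euler product. If $p\nmid P_\bfn$, the local factor is that of $\sigma_{a,b,c}$. If $p^k\|P_\bfn$ with $k\geq1$, then minimality shows that $p^k\mid P_\bfm$ for every $\bfm$ in the sum. The local factor is then at most
$$\sum_{r\geq k}(r+1)^2p^{-r/2}\ll(k+1)^2p^{-k/2},$$
and the lemma follows from the divisor bound.
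\end{proof}

\section{An explicit formula for the error term}\label{sec3}
We now prove Theorem \ref{thm3}. Put $H=T^\eps$, and let $T_1\asymp T^{1+\eps}$ be a power of $2$. Let $w$ be the convolution of the indicator function of $[2H,T']$, which may be empty, with $H^{-1}w_0(t/H)$. Here $w_0$ is a fixed smooth probability density supported in $[-1,1]$. Then $w$ is supported in $[H,2T]$, and differs from the indicator function of $[0,T']$ on a set of measure $O(H)$. Its transform $W(v)=\int w(t)e^{itv}dt$ satisfies
\begin{equation}\label{Wb}W(v)=\int_0^{T'}e^{itv}dt+O(H),\qquad|W(v)|+\frac{|W'(v)|}T\ll_A\frac{\min(T,|v|^{-1})}{(1+H|v|)^A}.\end{equation}

Fix a smooth non-increasing function $\Omega$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $H\leq|t|\ll T$ one has
$$\zeta(1/2+it)=\sum_nn^{-1/2-it}\Omega(n/T_1)+O(T^{-10}).$$
Indeed, the sum equals $\frac1{2\pi i}\int_{(2)}\zeta(1/2+it+s)\widetilde\Omega(s)T_1^sds$, where $\widetilde\Omega$ is the Mellin transform. Move the line to $\Re s=-A$, with $A$ large. The pole at $s=0$ gives $\zeta(1/2+it)$, the pole at $s=1/2-it$ gives $O(T_1^{1/2}H^{-A})$, and the new integral is $O((T/T_1)^A)$.

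Put $\omega(u)=\Omega(u)-\Omega(2u)\geq0$ and $\omega_1(u)=u^{-1/2}\omega(u)$. These are supported in $[1/2,2]$, and $\Omega(n/T_1)=\sum_{N\leq T_1}\omega(n/N)$, where $N$ runs over $1,2,4,\ldots$. By the bound $\zeta(1/2+it)\ll(1+|t|)^{1/6+\eps}$ (see \cite[Chapter 5]{Tit}), inserting $w$ in the integral costs $O(HT^{1/2+\eps})$. Thus
$$I_{a,b,c}(T')=\sum_{N_1,N_2,N_3\leq T_1}I(\B)+O(T^{1/2+\eps}),\qquad I(\B)=P^{-1/2}\sum_\bfn W(\Lambda_\bfn)\prod_{j=1}^3\omega_1(n_j/N_j).$$

Define
$$\omega_T(\bfn)=\sum_{N_1N_2N_3\leq T}\ \prod_{j=1}^3\omega(n_j/N_j),$$
which has the properties stated in the theorem. We have $\sum_{P_\bfn\leq8T}P_\bfn^{-1/2}\ll T^{1/2+\eps}$. So by (\ref{Wb}), the boxes with $P\leq T$ contribute
$$\sum_\bfn\omega_T(\bfn)P_\bfn^{-1/2}\int_0^{T'}e^{it\Lambda_\bfn}dt+O(T^{1/2+\eps}).$$
By (\ref{tail}), the terms with $\Lambda_\bfn=0$ give $\sigma_{a,b,c}T'+O(T^{1-\eta+\eps})$. Since $\eta<1/2$ and there are $O((\log T)^3)$ boxes, it remains to show that $I(\B)\ll T^{1-\eta+\eps}$ when $P>T$.

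If $\B$ is not admissible, this follows from (\ref{Wb}). Otherwise choose $j$ with $\Psi_j=\Psi$, fix $n_k$ and $n_l$, and put $\Phi(u)=\omega_1(u/N_j)W(a_j\log(u/U))$. Euler's summation formula gives
$$\sum_{n_j}\Phi(n_j)=\int\Phi(u)\,du+\int\psi(u)\Phi'(u)\,du.$$
The first integral equals
$$\int w(t)U^{-ia_jt}\int\omega_1(u/N_j)u^{ia_jt}\,du\,dt.$$
It is $O(T^{-10})$, because the inner integral is $O_A(N_jt^{-A})$ and $t\geq H$. The second integral equals
$$\pm\int\psi(Ue^{v/a_j})\frac d{dv}\Big(\omega_1\big(Ue^{v/a_j}/N_j\big)W(v)\Big)dv,$$
in which $v\ll1$. For fixed $v$, multiply the integrand by $\omega_1(n_k/N_k)\omega_1(n_l/N_l)$. The coefficients of $W(v)\psi(Ue^{v/a_j})$ and $W'(v)\psi(Ue^{v/a_j})$ are then weights in the sense of Section \ref{sec2}. Summing over $n_k$ and $n_l$, and using (\ref{Wb}) and Lemma \ref{lemPsi}, we find that
$$I(\B)\ll1+P^{-1/2}\Psi\int_{v\ll1}\big(|W(v)|+|W'(v)|\big)dv\ll1+P^{-\eta+\eps}T\log T\ll T^{1-\eta+\eps}.$$
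This proves Theorem \ref{thm3}.\qed

\section{An application of the determinant method}\label{sec4}
In the next two lemmata $d\geq2$, and $a_1,\ldots,a_d$ are arbitrary fixed non-zero integers. On $(\mathbb C^*)^d$, with coordinates $\bfm=(m_1,\ldots,m_d)$, we consider
$$\chi(\bfm)=m_1^{a_1}\cdots m_d^{a_d},\qquad\partial_j=a_1m_j\frac\partial{\partial m_j}-a_jm_1\frac\partial{\partial m_1}\quad(2\leq j\leq d).$$
The $\partial_j$ commute, and $\partial_j\bfm^\bfe=(a_1e_j-a_je_1)\bfm^\bfe$. We write $\partial^\bfr=\partial_2^{r_2}\cdots\partial_d^{r_d}$ and $|\bfr|=r_2+\dots+r_d$. For $\bfu=(u_2,\ldots,u_d)$ put
$$h(\bfu)=\big(\exp(-a_2u_2-\dots-a_du_d),\exp(a_1u_2),\ldots,\exp(a_1u_d)\big).$$
Then $\chi(h(\bfu))=1$. If points are multiplied coordinatewise, the derivative of $Q(\bfm h(\bfu))$ with respect to $u_j$ is $(\partial_jQ)(\bfm h(\bfu))$.

\begin{lem}\label{lemzero}
Let $k,\ell\in\mathbb N$. Let $\Z\subset(\mathbb C^*)^d$ have more than $\ell^d$ points, and suppose that each of the functions $\chi$ and $m_d$ is injective on $\Z$. Let $Q$ be a polynomial of total degree at most $\ell$, whose total degree in $m_1,\ldots,m_{d-1}$ is less than $k$. If $\partial^\bfr Q$ vanishes on $\Z$ whenever $|\bfr|<k$, then $Q=0$.
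\end{lem}
\begin{proof}
The polynomials $\partial^\bfr Q$ with $|\bfr|<k$ have degree at most $\ell$. By B\'ezout's inequality (see \cite{Hei}), their common zero set has at most $\ell^d$ irreducible components. Some component $\mathcal V$ therefore contains two points of $\Z$, so neither $\chi$ nor $m_d$ is constant on it. Let $\mathcal V'$ be the dense open set of smooth points of $\mathcal V\cap(\mathbb C^*)^d$ at which the differential of $\chi|_{\mathcal V}$ is non-zero.

Take $\bfm_0\in\mathcal V'$, and a holomorphic arc $\bfm(s)$ in $\mathcal V$ with $\bfm(0)=\bfm_0$ and $(\chi\circ\bfm)'(0)\neq0$. Then $(s,\bfu)\mapsto\bfm(s)h(\bfu)$ gives local coordinates on $\mathbb C^d$ at $\bfm_0$. In these coordinates, all $\bfu$-derivatives of $Q$ of order less than $k$ vanish at $\bfu=0$, for every small $s$. Hence $Q$ vanishes to order at least $k$ at $\bfm_0$. Its restriction to the hyperplane through $\bfm_0$ on which $m_d$ is constant has degree less than $k$, and so vanishes identically. As $m_d$ takes infinitely many values on $\mathcal V'$, we conclude that $Q=0$.
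\end{proof}

\begin{lem}\label{lemdet}
Fix positive numbers $\nu_1,\ldots,\nu_d,\lambda$ with
\begin{equation}\label{vol}\lambda^{d-1}>(\nu_1+\lambda)\cdots(\nu_{d-1}+\lambda)\,\nu_d.\end{equation}
Let $V\geq2$, and let $\Z\subset\mathbb N^d$ be a set on which each of $\chi$ and $m_d$ is injective. Suppose that all $\bfm,\bfm'\in\Z$ satisfy $m_j\leq V^{\nu_j}$ for $1\leq j\leq d$, and
$$|\log(m_j/m_j')|\leq V^{-\lambda}\quad(2\leq j\leq d),\qquad|\log(\chi(\bfm)/\chi(\bfm'))|\leq2/V.$$
Then $|\Z|$ is bounded independently of $V$.
\end{lem}
\begin{proof}
For $\bfe\in\mathbb Z_{\geq0}^d$ put $\|\bfe\|=e_1+\dots+e_{d-1}$ and $\tau(\bfe)=\sum_j\nu_je_j+\lambda\|\bfe\|$. Let $\mathcal M$ consist of $J$ exponents giving the $J$ smallest values of $\tau$, and let $\Sigma_1$ be the sum of these values. Let $\Sigma_2$ be the sum of the $J$ smallest values of $\lambda|\bff|+g$ on $(\bff,g)\in\mathbb Z_{\geq0}^{d-1}\times\mathbb Z_{\geq0}$. In both cases values are counted with multiplicity.

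If a linear form in $d$ variables has positive coefficients with product $\Pi$, then counting lattice points in a simplex shows that the sum of its $J$ smallest values is asymptotic to $\frac d{d+1}(d!\,\Pi)^{1/d}J^{1+1/d}$. By (\ref{vol}) we may therefore fix $J$ so large that $\Sigma_1<\Sigma_2$. Let $\ell\geq1$ bound the total degrees of the monomials $\bfm^\bfe$ with $\bfe\in\mathcal M$. It suffices to show that if $|\Z|>\ell^d$ then $V$ is bounded.

Consider the integer matrix $(\partial^\bfr\bfm^\bfe)$, with columns indexed by $\bfe\in\mathcal M$ and rows indexed by pairs $(\bfm,\bfr)$ with $\bfm\in\Z$. Let $J_k$ be the number of $\bfe\in\mathcal M$ with $\|\bfe\|<k$. By Lemma \ref{lemzero}, the rows with $|\bfr|<k$ have rank at least $J_k$. Choose a basis from among these rows for $k=1$, and extend it successively for $k=2,3,\ldots$. This selects $J$ independent rows, of which at most $J-J_k$ have $|\bfr|\geq k$. Their determinant $\Delta$ is a non-zero integer, and summing over $k\geq1$ gives
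\begin{equation}\label{rows}\sum_{\text{rows}}|\bfr|\leq\sum_{\bfe\in\mathcal M}\|\bfe\|.\end{equation}

Fix $\bfm_0\in\Z$. Every $\bfm\in\Z$ has the form $\bfm_0h(\bfu)(\exp v,1,\ldots,1)$, with $|u_j|\leq V^{-\lambda}$ and $|v|\leq2/V$. Hence
$$\partial^\bfr\bfm^\bfe=\bfm_0^\bfe\sum_{\bff,g}\frac{e_1^g}{g!}\prod_{j=2}^d\frac{(a_1e_j-a_je_1)^{f_j}}{f_j!}\cdot\Big(\frac\partial{\partial\bfu}\Big)^{\bfr}\big(\bfu^\bff v^g\big),$$
and the last factor is $O(2^{|\bff|+g}V^{\lambda|\bfr|}V^{-\lambda|\bff|-g})$. Expand $\Delta$ by linearity in each column. A term in which two columns receive the same $(\bff,g)$ vanishes, since these columns are proportional. In every other term the sum of $\lambda|\bff|+g$ over the columns is at least $\Sigma_2$. The factorials make the sum of the remaining coefficients converge. In view of (\ref{rows}) we obtain
$$1\leq|\Delta|\ll V^{\Sigma_1-\Sigma_2},$$
with a constant independent of $V$ and $\Z$. Thus $V$ is bounded.
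\end{proof}

We return to the notation of Section \ref{sec2}. Let $R(\B,V)$ be the number of distinct non-zero values of $\Lambda_\bfn$ with $\bfn\in\B\cap\mathbb N^3$ and $|\Lambda_\bfn|\leq1/V$.

\begin{prop}\label{propR}
Let $V\geq2$, $x\geq y\geq z\geq0$ and $x+y+z\leq1$, and suppose that $X\ll V^x$, $Y\ll V^y$ and $Z\ll V^z$. If $0\leq\lambda\leq1$ and
\begin{equation}\label{c1}\lambda\geq(x+\lambda)y,\end{equation}
then $R(\B,V)\ll V^{z+\lambda+\eps}$. If in addition
\begin{equation}\label{c2}\lambda^2\geq(x+\lambda)(y+\lambda)z,\end{equation}
then $R(\B,V)\ll V^{2\lambda+\eps}$. Both bounds are uniform in $x,y,z,\lambda$.
\end{prop}
\begin{proof}
Replace $\lambda$ by $\lambda+\eps$. This makes the assumed inequalities (\ref{c1}) and (\ref{c2}) strict, so they remain strict when $x,y,z$ are replaced by slightly larger numbers $\nu_1,\nu_2,\nu_3$. One such choice serves for a neighbourhood of the original parameters. By compactness finitely many choices suffice, which gives the uniformity. We may assume that $V$ is large.

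Choose one triple for each value counted by $R(\B,V)$. Permute the coordinates, and the $a_j$ with them, so that these triples are $(m_1,m_2,m_3)$ with sizes $X,Y,Z$. Since $X\ll V$, each pair $(m_2,m_3)$ occurs $O(1)$ times.

Split the range of $\log m_2$ into $O(V^\lambda)$ intervals of length $V^{-\lambda}$, and consider the triples with a given interval and a given $m_3$. After passing to a positive proportion of them we may assume that $m_2$ is injective. The function $m_1^{a_1}m_2^{a_2}$ is injective by construction. Lemma \ref{lemdet} with $d=2$ then shows that there are $O(1)$ such triples, and this gives the first bound.

For the second, split the range of $\log m_3$ in the same way. In each of the $O(V^{2\lambda})$ resulting cells, every value of $m_3$ occurs $O(1)$ times, as we have just seen. We may thus assume that $m_3$ is injective, and Lemma \ref{lemdet} with $d=3$ shows that the cell contains $O(1)$ triples.
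\end{proof}

\section{Off-diagonal terms and proof of Theorem \ref{thm1}}\label{sec5}
Take $T'=T$ in Theorem \ref{thm3}. The triples with $|\Lambda_\bfn|>1/2$ contribute $O(T^{1/2+\eps})$. Group the others by the value of $\Lambda_\bfn$, apply Lemma \ref{lemfibre}, and let $V$ be the largest power of $2$ not exceeding $\min(T,|\Lambda_\bfn|^{-1})$. This gives
\begin{equation}\label{red}E_{a,b,c}(T)\ll T^{1-\eta+\eps}+T^\eps\max VP^{-1/2}R(\B,V),\end{equation}
the maximum being over $2\leq V\leq T$ and admissible boxes with $P\ll T$.

Fix such a pair with $R(\B,V)\neq0$. Write $X\asymp V^x$, $Y\asymp V^y$ and $Z\asymp V^z$ with $x\geq y\geq z\geq0$, and put $q=y+z$ and $p=x+q$. When $a<c$, we can arrange by (\ref{shape}) that
\begin{equation}\label{ray}ax/b\leq q\leq ax/c.\end{equation}
We call $s$ a \emph{saving} if
$$VP^{-1/2}R(\B,V)\ll T^\eps V^{1-s}+T^{1/2}.$$
If every pair has a saving of at least $\delta$, where $\delta\leq\eta$, then $E_{a,b,c}(T)\ll T^{1-\delta+\eps}$ by (\ref{red}).

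By Lemma \ref{lemcount}, $\eta p$ is a saving. So the pairs with $V\leq T^{1/2}$ or $p\geq1-\eps$ contribute $O(T^{1-\eta+\eps})$ to (\ref{red}). Under $D(\kappa)$ one has $V\ll P^{\kappa+\eps}$, whence for large $V$
\begin{equation}\label{plow}p\geq1/\kappa-\eps.\end{equation}
It follows that $D(1)$ implies $E_{a,b,c}(T)\ll T^{1-\eta+\eps}$. This proves (\ref{new3}) and the last assertion of Theorem \ref{thm2}(i).

From now on $V$ is large and $p\leq1$. We put $\phi(x)=\sqrt x/(1-\sqrt x)$.

\begin{lem}\label{lemsav}
The following numbers are savings:
$$s_0=\frac{x-z}4,\qquad s_1=\frac{x+y-z}2-\frac{xy}{1-y},$$
$$s_2=\frac p2-q\phi(x)\quad\text{if }q\leq x\leq\tfrac14,\qquad s_3=\frac{p-p^{3/2}}2\quad\text{if }p\leq\tfrac17.$$
\end{lem}
\begin{proof}
For $s_0$ use Lemma \ref{lemcount}. The others come from Proposition \ref{propR}. For $s_1$ take $\lambda=xy/(1-y)$ in its first bound.

For $s_2$ take $\lambda=q\phi/2$, where $\phi=\phi(x)$, and note that $\phi=(1+\phi)\sqrt x$. We have $x+\lambda\leq x(1+\phi)$ and $(y+\lambda)z\leq(1+\phi)q^2/4$, and these give (\ref{c2}). Also $(x+\lambda)y\leq q\phi\sqrt x\leq\lambda$, which is (\ref{c1}).

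For $s_3$ take $\lambda=p^{3/2}/4$. When $p\leq1/7$ one has $(1+\sqrt p/2)^3<27/16$, so the arithmetic-geometric mean inequality gives
$$(x+\lambda)(y+\lambda)z\leq\frac{(p+2\lambda)^3}{27}\leq\lambda^2,\qquad(x+\lambda)y\leq\frac{(p+\lambda)^2}4=\lambda\sqrt p\Big(1+\frac{\sqrt p}4\Big)^2\leq\lambda.\qedhere$$
\end{proof}

When $a<c$ we keep the ratios $y/x$ and $z/x$ fixed, and regard $s_1$ and $s_2$ as functions of $x$. They are concave on the ranges $y<1$ and $x<1$ respectively, because $xy/(1-y)$ and $x\phi(x)=\sum_{k\geq3}x^{k/2}$ are convex there.

\begin{lem}\label{lemray}
Let $a<c$ and $0<x_0\leq x$. Then $\min(s_1(x_0),\eta)$ is a saving. If $x_0\leq1/9$, then so is $\min(s_2(x_0),1/18)$.
\end{lem}
\begin{proof}
At the point of the ray where $p=1$ we have $x\leq1-y$, so there $s_1\geq(x-q)/2\geq(c-a)/(2(a+c))$ by (\ref{ray}). Concavity gives
$$s_1(x)\geq\min\Big(s_1(x_0),\frac{c-a}{2(a+c)}\Big).$$
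At the point where $y=1/4$ we have $s_1=x/6+(y-z)/2\geq y/3=1/12$, since $x\geq y+z$. Hence if our pair has $y\leq1/4$, then $s_1(x)\geq\min(s_1(x_0),1/12)$. If instead $y>1/4$, then $s_0\geq y/4>1/16$. This proves the first assertion.

Put $x_1=9/64$, so that $\phi(x_1)=3/5$. At this point $x_1/(1-y)<1/5$, whence
$$s_1(x_1)\geq\frac{x_1+y-z}2-\frac y5\geq\frac{x_1}2-\frac q{10}=s_2(x_1)\geq\frac9{160}>\frac1{18}.$$
If $x\leq x_1$, the second assertion follows from the concavity of $s_2$. If $x>x_1$, it follows from the first assertion with $x_1$ in place of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to prove (\ref{new1}) and (\ref{new2}). A non-zero $\Lambda_\bfn$ satisfies $|\Lambda_\bfn|\gg n_1^{-a}$, so $x\geq1/a-\eps$. By Lemma \ref{lemray} and continuity, it suffices to estimate $s_1$ and $s_2$ at $x=1/a$, where $1/b\leq q\leq1/c$.

At this value of $x$, the function $s_1$ is concave in $(y,z)$ on the triangle $0\leq z\leq y$, $y+z\leq1/c$. Its values at the vertices are
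$$\frac1{2a},\qquad\frac1{2a}-\frac1{a(2c-1)},\qquad\frac1{2a}+\frac1{2c}-\frac1{a(c-1)}.$$
Since $a\geq2$, the third is at least $\frac1{2a}-\frac1{ac(c-1)}$. Since $c\geq3$, the second is therefore the least. This proves (\ref{new1}).

If $a\geq9$ then $\phi(1/a)=1/(\sqrt a-1)\leq1/2$, and so
$$s_2(1/a)\geq\delta,\qquad\text{where}\quad\delta=\frac1{2a}+\frac1b\Big(\frac12-\frac1{\sqrt a-1}\Big).$$
The concave function $f(x)=x(1-\phi(x))$ satisfies $f(1/9)=1/18<f(9/64)$, so it increases on $(0,1/9]$. Thus $\delta\leq f(1/a)\leq1/18<\eta$, and (\ref{new2}) follows from Lemma \ref{lemray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Put $\delta=(\kappa^{-1}-\kappa^{-3/2})/2$, so that $\delta<\eta$, and recall (\ref{plow}). Suppose first that $\kappa\geq750$. If $p\leq1/7$, then $s_3\geq\delta-\eps$, because $s_3$ increases with $p$ in this range. If $p>1/7$, then $\eta p>1/1498>\delta$.

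Suppose next that $a<c$ and $\kappa\geq9$, so that $\delta<1/18$. By Lemma \ref{lemray} and continuity, it suffices to show that $s_2\geq\delta$ at the point of the ray where $p=1/\kappa$. There $p/2\leq x\leq1/9$ and $xq\leq p^2/4$. Since $\phi(x)/x$ decreases on $(0,1/4]$, we have
$$q\phi(x)\leq\frac p2\,\phi\Big(\frac p2\Big)=\frac{p^{3/2}}{2(\sqrt2-\sqrt p)}\leq\frac{p^{3/2}}2,$$
as required.
\end{proof}

\section{Diophantine consequences}\label{sec6}
\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Put $\delta=1/(2\kappa)\leq\eta$. Take real parts in Theorem \ref{thm3} and integrate over $0\leq T'\leq T$. The assumed bound gives
$$\sum_{\Lambda_\bfn\neq0}\frac{\omega_T(\bfn)}{P_\bfn^{1/2}}\cdot\frac{1-\cos(T\Lambda_\bfn)}{\Lambda_\bfn^2}\ll T^{2-\delta+\eps}.$$
Every term is non-negative, and hence
\begin{equation}\label{pos}\sum_{\substack{0<|\Lambda_\bfn|\leq1/T\\P_\bfn\leq T/8}}P_\bfn^{-1/2}\ll T^{-\delta+\eps}.\end{equation}
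Given $\bfn$ with $\Lambda_\bfn\neq0$, take $T=1/|\Lambda_\bfn|$. If $T<8P_\bfn$ then $|\Lambda_\bfn|\gg P_\bfn^{-\kappa}$, as $\kappa>1$. Otherwise (\ref{pos}) gives $P_\bfn^{-1/2}\ll|\Lambda_\bfn|^{\delta-\eps}$. In either case $D(\kappa)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $\delta_0=\frac1{2a}+\frac1{2b}$. In the first case $\delta_0<1/16\leq\eta$. In the second case $\delta_0<1/4$ and, since $a\geq4$,
$$\delta_0\leq\frac{2a+5}{2a(a+5)}<\frac5{2(2a+5)}\leq\frac{c-a}{2(a+c)}\leq\eta.$$
In either case $E_{a,b,c}(T)\ll T^{1-\delta}$ for some $\delta\in(\delta_0,\eta]$, so $D(1/(2\delta))$ holds. Apply it with $n_3=1$. We may assume that $n_2^b\asymp n_1^a$, the conclusion being trivial otherwise. Then $P_\bfn\asymp n_1^{2a\delta_0}$, and $|n_1^a-n_2^b|\gg n_1^{a(1-\delta_0/\delta)-\eps}$.
\end{proof}

We close by describing the remaining gap. Suppose that $a\geq16$ and that (\ref{new2}) held with the exponent $1-\delta_0+\eps$. Let $1\leq H\leq N^{1/2}$. Then (\ref{pos}), with $T\asymp N/H$, would show that there are only $O(H^{\delta_0}N^\eps)$ pairs with $n_1^a\asymp N$ and $0<|n_1^a-n_2^b|\leq H$. For coprime $a$ and $b$ our method does not give this when $H$ is a very small power of $N$.

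\end{document}
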